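\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=30mm, vmargin=30mm]{geometry}
\usepackage[colorlinks, linkcolor={red},citecolor={blue}]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Closed sets of roots in $E_8$ and a conjecture of Milev}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note disproves a conjecture of Milev on closed sets of roots in $E_8$, which was proposed as the last step in the classification of root Fernando--Kac subalgebras of finite type. We also give a new obstruction to finite type, and show that it applies to the counterexample.
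\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a finite-dimensional simple complex Lie algebra, with Cartan subalgebra $\fh$ and root system $\Delta$. The subalgebras $\fl$ of $\fg$ containing $\fh$ are called \emph{root subalgebras}, and correspond to the closed subsets $\Delta(\fl)$ of $\Delta$. Each of them splits as
$$\fl=\fk\ltimes\fn,$$
where $\fk\supseteq\fh$ is reductive with roots $\Delta(\fk)=\Delta(\fl)\cap-\Delta(\fl)$, and $\fn$ is the nilpotent ideal with roots $\Delta(\fn)=\Delta(\fl)\setminus\Delta(\fk)$. The elements of $\fg$ acting locally finitely on a $\fg$-module $M$ form a subalgebra $\fg[M]$ (see \cite{Fer,Kac}). One calls $\fl$ a \emph{Fernando--Kac subalgebra of finite type} if $\fl=\fg[M]$ for some simple $\fg$-module $M$ in which every simple finite-dimensional $\fl$-module has finite Jordan--H\"older multiplicity.

Choose positive roots for $\fk$, and call $\alpha\in\Delta\setminus\Delta(\fl)$ \emph{singular} if $\alpha+\delta\notin\Delta$ for every positive root $\delta$ of $\fk$. Penkov conjectured (see \cite[\S 3]{Mil}) that a root subalgebra is a Fernando--Kac subalgebra of finite type exactly when it satisfies two conditions. The \emph{cone condition} requires that no nonempty sum of roots of $\fn$ be a sum of singular roots (repetitions are always allowed). The \emph{centraliser condition} requires that a Levi subalgebra of $C_{\fg}([\fk,\fk])\cap N_{\fg}(\fn)$ have simple factors of types $A$ and $C$ only.

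The necessity of the cone condition goes back to Penkov, Serganova and Zuckerman \cite{PSZ} in type $A$, and was obtained by Milev \cite{Mil} in every type other than $E_8$. Milev introduced \emph{$\fl$-infinite weights} (see \S\ref{sub:root}) and showed that such a weight rules out finite type. He then checked, by computer in types $F_4$, $E_6$ and $E_7$, that one exists whenever the cone condition fails. The computation was too large in type $E_8$, and he conjectured in \cite[\S 1]{Mil} that the same implication holds there. We show that it does not. In the statement below, the roots of $E_8$ are the vectors $\pm\eps_i\pm\eps_j$ $(i\neq j)$ of $\Rb^8$, together with the vectors $\frac12(\pm1,\dots,\pm1)$ having an even number of minus signs.

\begin{mainthm}
Let $\fg$ be of type $E_8$, and set
\begin{align*}
\Psi_s&:=\{\pm\eps_i\pm\eps_j \mid 1\leq i<j\leq 3\}\cup\{\pm(\eps_i-\eps_j)\mid 6\leq i<j\leq 8\},\\
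\Psi_n&:=\{\eps_5\pm\eps_i\mid 1\leq i\leq 4\}\cup\{\eps_i+\eps_j\mid 6\leq i<j\leq 8\}.
\end{align*}
There is a root subalgebra $\fl=\fk\ltimes\fn$ with $\Delta(\fk)=\Psi_s$ and $\Delta(\fn)=\Psi_n$, and
\begin{enumerate}
\item $\fl$ satisfies the centraliser condition, but not the cone condition.
\item There is no $\fl$-infinite weight. Hence Milev's conjecture is false.
\item $\fl$ is not a Fernando--Kac subalgebra of finite type.
\end{enumerate}
\end{mainthm}

By (1) and (2), the criteria of \cite{Mil} do not decide whether $\fl$ is of finite type. Assertion (3) agrees with Penkov's prediction. It follows from a new obstruction, valid in every type (Proposition~\ref{prop:criterion}), which rests on Gabber's involutivity theorem \cite{Gab}. The use of that theorem in this subject goes back to Fernando \cite{Fer}, and the link between finite type and the invariants of $\fk$ appears in the work of Petukhov \cite{Pet}. Proposition~\ref{prop:prime} shows that involutivity cannot be left out of the argument. We do not prove Penkov's conjecture for all root subalgebras of $E_8$; that problem remains open.

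\section{Preliminaries}

\subsection{Root subalgebras}\label{sub:root}
Our terminology follows \cite[\S\S 1--4]{Mil}.

Let $\kappa$ be the Killing form of $\fg$, and choose root vectors $e_\gamma$ $(\gamma\in\Delta)$ such that $\kappa(e_\gamma,e_{-\gamma})=1$. Let $\fl=\fk\ltimes\fn$ be a root subalgebra, and let $\fz\subseteq\fh$ be the centre of $\fk$. We write $K$, $N$ and $A$ for the connected subgroups of the adjoint group of $\fg$ with Lie algebras $\fk$, $\fn$ and $\fz$, and view them inside $\End(\fg)$. For a nonzero $\chi\in\fz^*$, we set
$$\Delta_\chi:=\{\gamma\in\Delta \mid \gamma|_{\fz}=\chi\}.$$
The Weyl group of $\fk$ stabilises $\Delta(\fl)$, so the choice of positive roots for $\fk$ is immaterial.

Two roots are {\bf strongly orthogonal} if neither their sum nor their difference is a root or zero. A nonzero weight $\omega$ is {\bf $\fl$-infinite} if there is a root subalgebra $\ft\supseteq\fk$ with the following two properties.
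\begin{enumerate}[label=(\alph*)]
\item $\omega$ is a sum of singular roots $\alpha\in\Delta(\ft)$ such that $e_\alpha$ normalises $\fn\cap\ft$.
\item $\omega$ is a combination, with positive integer coefficients, of pairwise strongly orthogonal roots of $\fn\cap\ft$.
\end{enumerate}

\begin{lem}\label{lem:centre}
No root of $\fn$ vanishes on $\fz$.
\end{lem}
\begin{proof}
Such a root would lie in the span of $\Delta(\fk)$, so that its orbit under the Weyl group of $\fk$ would have sum zero. But this orbit lies in $\Delta(\fn)$, which is closed and disjoint from its negative, and is therefore contained in a system of positive roots by \cite[VI, \S 1.7, Proposition~22]{Bou}.
\end{proof}

\subsection{Characteristic ideals}\label{sub:ideal}
We use $\kappa$ to identify the symmetric algebra $S(\fg)$ with the algebra of polynomial functions on $\fg$. The {\bf Poisson bracket} $\{\cdot,\cdot\}$ is the extension of the Lie bracket to $S(\fg)$ that is a derivation in each variable. We let $S(\fg)^{\fk}_+$ denote the space of $\fk$-invariants without constant term.

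Until the end of Section~\ref{sec:faces}, the letter $M$ denotes a simple $\fg$-module with $\fg[M]=\fl$ and with finite $\fl$-multiplicities. The latter condition means that each simple finite-dimensional $\fl$-module has bounded multiplicity in the finite-dimensional $\fl$-submodules of $M$. Choose a simple finite-dimensional $\fl$-submodule $M_0$ of $M$, and set
$$M_d:=U_d(\fg)M_0\qquad\text{and}\qquad \gr M:=\bigoplus_{d\geq 0}M_d/M_{d-1},$$
where $(U_d(\fg))_{d}$ is the standard filtration of the enveloping algebra and $M_{-1}=0$. Thus $\gr M$ is a graded $S(\fg)$-module generated by $M_0$. The radical $I$ of its annihilator is the {\bf characteristic ideal} of $M$. We collect its known properties.

\begin{lem}\label{lem:basic}
The following assertions hold.
\begin{enumerate}
\item Every element of $\fg\setminus\fl$ acts injectively on $M$.
\item $\fl$ annihilates $\gr M$.
\item $S(\fg)^{\fk}_+\subseteq I$.
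\item $\{I,I\}\subseteq I$. In particular, $I$ is stable under $N$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $x\in\fg$, the vectors of $M$ lying in a finite-dimensional $x$-stable subspace form a $\fg$-submodule. If $x\notin\fg[M]$, this submodule is proper, hence zero.

(2) Each $M_d$ is $\fl$-stable.

(3) Since $\fn=[\fh,\fn]$ is a nilpotent ideal of $\fl$, it acts trivially on every simple finite-dimensional $\fl$-module. Hence the composition factors of $M_d$ over $\fl$ and over $\fk$ are the same, and each simple $\fk$-module occurs in only finitely many degrees of $\gr M$. Let $f$ be a homogeneous $\fk$-invariant of degree $d>0$. The subspace $f^kM_0$ of $\gr M$ has degree $kd$ and is a quotient of the $\fk$-module $M_0$. It is therefore zero for large $k$, and then $f^k$ annihilates $\gr M$.

(4) Gabber's theorem \cite{Gab} states that, for any finitely generated $U(\fg)$-module with a good filtration, the radical of the annihilator of the associated graded module is closed under the Poisson bracket. This is the first claim. The second follows because $\fn\subseteq I$ by (2).
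\end{proof}

\section{Quadrics in the characteristic ideal}

For a nonzero $\chi\in\fz^*$ and roots $\beta_1,\dots,\beta_r\in\Delta(\fn)$, we set
$$Q(\chi;\beta_1,\dots,\beta_r):=\sum_{\gamma\in\Delta_\chi}e_\gamma\cdot[e_{\beta_1},[e_{\beta_2},\dots,[e_{\beta_r},e_{-\gamma}]\dots]]\in S^2(\fg).$$
We call these elements the {\bf quadrics of $\fl$}.

\begin{lem}\label{lem:quadrics}
The quadrics of $\fl$ belong to $I$.
\end{lem}
\begin{proof}
For $T\in\End(\fg)$, let $q_T\in S^2(\fg)$ be the function $\xi\mapsto\kappa(T\xi,\xi)$. The set
$$R:=\{T\in\End(\fg)\mid q_T\in I\}$$
is a linear subspace of $\End(\fg)$. If $a\in A$, then $q_a$ is $\fk$-invariant, and so $a\in R$ by Lemma~\ref{lem:basic}(3). Since $q_{nan^{-1}}(\xi)=q_a(n^{-1}\xi)$, Lemma~\ref{lem:basic}(4) shows that $R$ contains the image of the map
$$N\times A\to NA,\qquad (n,a)\mapsto nan^{-1}=(nan^{-1}a^{-1})\,a.$$
By Lemma~\ref{lem:centre}, there is some $a\in A$ such that $1-a$ is invertible on $\fn$. The differential of the above map at $(1,a)$ is then surjective, so the image is Zariski dense in $NA$. Hence $R$ contains the linear span of $NA$.

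This span is an associative algebra containing $\ad\fn$ and $\ad\fz$. In particular, it contains the projection $p$ of $\fg$ onto the $\fz$-weight space of weight $-\chi$, and hence also $T:=\ad(e_{\beta_1})\cdots\ad(e_{\beta_r})\,p$. As $p(\xi)=\sum_{\gamma\in\Delta_\chi}\kappa(e_\gamma,\xi)e_{-\gamma}$, we have $q_T=Q(\chi;\beta_1,\dots,\beta_r)$.
\end{proof}

\section{Extremal monomials}\label{sec:faces}

Let $\alpha_1,\dots,\alpha_p\in\Delta\setminus\Delta(\fl)$, with $p\geq 1$. We call the monomial $e_{\alpha_1}\cdots e_{\alpha_p}\in S(\fg)$ {\bf extremal} if there are a linear form $\lambda$ on the real span of $\Delta$ and a number $m>0$ such that
$$\lambda(\alpha_1)=\dots=\lambda(\alpha_p)=m\qquad\text{and}\qquad \lambda(\gamma)\leq m\quad\text{for all }\gamma\in\Delta\setminus\Delta(\fl).$$

\begin{lem}\label{lem:extremal}
The ideal $I$ contains no extremal monomial.
\end{lem}
\begin{proof}
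Let $\alpha_i$, $\lambda$ and $m$ be as above, and let $v\in M_0$ be a nonzero weight vector, of weight $\mu$. By Lemma~\ref{lem:basic}(2), the module $\gr M$ is generated by $M_0$ over $S(\fg/\fl)$. Hence every weight $\nu$ of $M_d$ is the sum of a weight of $M_0$ and of at most $d$ roots in $\Delta\setminus\Delta(\fl)$. It follows that
\begin{equation}\label{eq:growth}
\lambda(\nu-\mu)\leq C+dm
\end{equation}
for some constant $C$ independent of $d$ and $\nu$.

Let $u$ be the product $e_{\alpha_1}\cdots e_{\alpha_p}$ taken in $U(\fg)$, and suppose that its symbol lies in $I$. Then there is some $k\geq1$ such that $u^kM_d\subseteq M_{d+kp-1}$ for all $d$. Thus $u^{kn}v\in M_{n(kp-1)}$ for all $n\geq 1$. This vector is nonzero by Lemma~\ref{lem:basic}(1), and its weight is $\mu+kn(\alpha_1+\dots+\alpha_p)$. Now \eqref{eq:growth} gives $knpm\leq C+n(kp-1)m$, that is, $nm\leq C$. This is false for large $n$.
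\end{proof}

We obtain a criterion that involves only $\fg$ and $\fl$.

\begin{prop}\label{prop:criterion}
Let $\fl$ be a root subalgebra of a simple Lie algebra $\fg$, and let $P$ be the smallest ideal of $S(\fg)$ that contains $\fl$ and the quadrics of $\fl$ and satisfies $\{P,P\}\subseteq P$. If $P$ contains an extremal monomial, then $\fl$ is not a Fernando--Kac subalgebra of finite type.
\end{prop}
\begin{proof}
Otherwise there is a module $M$ as in \S\ref{sub:ideal}. Its characteristic ideal contains $P$ by Lemmas~\ref{lem:basic} and~\ref{lem:quadrics}, which contradicts Lemma~\ref{lem:extremal}.
\end{proof}

\section{A closed set of roots in $E_8$}

From now on, $\fg$ is of type $E_8$, and $\Psi_s$, $\Psi_n$ are as in the Main Theorem. We write $(\cdot,\cdot)$ for the standard scalar product of $\Rb^8$. Recall that for $\gamma,\gamma'\in\Delta$, the sum $\gamma+\gamma'$ is a root if and only if $(\gamma,\gamma')=-1$, and that $[e_\gamma,e_{\gamma'}]\neq 0$ if and only if $(\gamma,\gamma')<0$. Consider the linear map
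$$\pi\colon\Rb^8\to\Rb^3,\qquad x\mapsto (x_4,\ x_5,\ x_6+x_7+x_8).$$
Then $\Psi_s=\Delta\cap\ker\pi$, while $\Psi_n$ consists of the roots mapped to $(0,1,0)$, $(\pm1,1,0)$ or $(0,0,2)$. Moreover, any two roots of $\Psi_n$ have nonnegative scalar product. Hence $\Psi:=\Psi_s\cup\Psi_n$ is closed and $\Psi\cap-\Psi=\Psi_s$. We let $\fl=\fk\ltimes\fn$ be the corresponding root subalgebra.

As simple roots of $\fk$, we take $\eps_1-\eps_2$, $\eps_2\pm\eps_3$, $\eps_6-\eps_7$ and $\eps_7-\eps_8$. A vector $x\in\Rb^8$ is then {\bf dominant} if
$$x_1\geq x_2\geq |x_3|\qquad\text{and}\qquad x_6\geq x_7\geq x_8,$$
and the singular roots are the dominant roots outside $\Psi$. We abbreviate a root $\frac12(\pm1,\dots,\pm1)$ by its sequence of signs, and set
\begin{align*}
\alpha_1&:=(+,+,+,+,+,+,+,+), & \beta_1&:=\eps_5+\eps_1,\\
\alpha_2&:=(+,+,-,-,+,+,+,+), & \beta_2&:=\eps_5+\eps_2,\\
\alpha_3&:=\eps_5-\eps_8, & \beta_3&:=\eps_6+\eps_7.
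\end{align*}

\begin{lem}\label{lem:conditions}
The subalgebra $\fl$ satisfies the centraliser condition, but not the cone condition.
\end{lem}
\begin{proof}
The roots orthogonal to $\Psi_s$ are $\pm\eps_4\pm\eps_5$. Thus $C_{\fg}([\fk,\fk])$ is reductive of type $A_1\times A_1$, and its semisimple subalgebras only have factors of type $A_1$. On the other hand, the $\alpha_i$ are singular, the $\beta_i$ belong to $\Psi_n$, and
\[\alpha_1+\alpha_2+\alpha_3=(1,1,0,0,2,1,1,0)=\beta_1+\beta_2+\beta_3.\qedhere\]
\end{proof}

\section{A separating hyperplane}

Consider the linear form
$$\eta(x):=x_1+7x_2-2x_5+3x_6-4x_7-3x_8.$$

\begin{lem}\label{lem:positive}
We have $\eta(\alpha)>0$ for every singular root $\alpha$.
\end{lem}
\begin{proof}
Assume first that $\alpha$ has half-integral coordinates. By dominance, its first two coordinates equal $\frac12$, and contribute $4$ to $\eta(\alpha)$. The fifth contributes at least $-1$. The last three have signs $(+,+,+)$, $(+,+,-)$, $(+,-,-)$ or $(-,-,-)$, and contribute $-2$, $1$, $5$ or $2$, respectively. Hence $\eta(\alpha)\geq 1$.

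Assume next that $\alpha$ has integral coordinates. The dominant roots supported in $\{1,2,3\}$ or in $\{6,7,8\}$ are $\eps_1+\eps_2$, $\eps_6+\eps_7$, $\eps_6-\eps_8$ and $-\eps_7-\eps_8$. The first three lie in $\Psi$, and $\eta$ takes the value $7$ on the fourth. Every other dominant root with integral coordinates is a sum of two orthogonal vectors from the following table.
$$\begin{array}{c|cccccc}
x&\eps_1&\pm\eps_4&\eps_5&-\eps_5&\eps_6&-\eps_8\\ \hline
\eta(x)&1&0&-2&2&3&3
\end{array}$$
The only such sums on which $\eta\leq 0$ are $\eps_5+\eps_1$ and $\eps_5\pm\eps_4$, and these lie in $\Psi$.
\end{proof}

\begin{lem}\label{lem:negative}
Let $\omega$ be a nonempty sum of singular roots.
\begin{enumerate}
\item In any expression of $\omega$ as a sum of roots of $\fn$, two of the summands differ by a root of $\fk$.
\item $\omega$ is not the highest weight of a simple $\fk$-submodule of $S(\fn)$.
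\end{enumerate}
\end{lem}
\begin{proof}
The weight $\omega$ is dominant, and $\eta(\omega)>0$ by Lemma~\ref{lem:positive}. We show that if (1) or (2) fails, then
\begin{equation}\label{eq:shape}
\omega=c\,\eps_1+c'\eps_4+b\,\eps_5+b'(\eps_6+\eps_7)\qquad\text{with}\quad 0\leq c\leq b\quad\text{and}\quad b'\geq0.
\end{equation}
This yields the contradiction $\eta(\omega)=c-2b-b'\leq 0$.

(1) Suppose that $\omega$ is a sum of roots in $\Psi_n$, no two of which differ by a root in $\Psi_s$. Let $b$ be the number of summands of the form $\eps_5\pm\eps_i$, and let $b'$ be the number of remaining summands. The summands $\eps_5\pm\eps_i$ with $i\leq 3$ all involve the same index $i$. Hence at most one of the first three coordinates of $\omega$ is nonzero, and its absolute value is at most $b$. Similarly, the $b'$ summands of the form $\eps_i+\eps_j$ with $6\leq i<j\leq 8$ are all equal. Since $\omega$ is dominant, \eqref{eq:shape} follows.

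(2) As a module over $[\fk,\fk]=\mathfrak{so}_6\oplus\mathfrak{sl}_3$, the space $\fn$ is the sum of the natural module $\Cb^6$ of $\mathfrak{so}_6$, of the two lines of weights $\eps_5\pm\eps_4$, and of the module $\Lambda^2\Cb^3\cong(\Cb^3)^*$ of $\mathfrak{sl}_3$. By the decomposition into spherical harmonics, the highest weights of the $\fk$-module $S^k(\Cb^6)$ have the form $c\,\eps_1+k\,\eps_5$ with $0\leq c\leq k$. The module $S^{b'}(\Lambda^2\Cb^3)$ is simple, with highest weight $b'(\eps_6+\eps_7)$. As $\mathfrak{so}_6$ and $\mathfrak{sl}_3$ act on different tensor factors of $S(\fn)$, every highest weight of $S(\fn)$ has the form \eqref{eq:shape}.
\end{proof}

The next statement is not needed for the Main Theorem. It shows that the properties of $I$ that we use are compatible with one another once the condition $\{I,I\}\subseteq I$ is dropped.

\begin{prop}\label{prop:prime}
There is a homogeneous prime ideal $J$ of $S(\fg)$, stable under $KN$, such that $J\cap\fg=\fl$ and $S(\fg)^{\fk}_+\subseteq J$. This ideal contains the quadrics of $\fl$, but no extremal monomial.
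\end{prop}
\begin{proof}
Let $Y$ be the span of the vectors $e_{-\alpha}$ with $\alpha$ singular, and let $J$ be the ideal of the irreducible cone $KN\cdot Y$. These vectors are the lowest weight vectors of the $\fk$-module $\fl^{\perp}$, which is $KN$-stable. Hence $KN\cdot Y$ spans $\fl^\perp$, and $J\cap\fg=\fl$.

Let $f$ be a homogeneous $\fk$-invariant of degree $d>0$. For $x\in\fn$ and $y\in Y$, write
$$f(\exp(\ad x)y)=\sum_u F_u(x)\,u(y),$$
where $u$ runs over the monomials of degree $d$ in the $e_\alpha$ with $\alpha$ singular, and $F_u\in S(\fn^*)$. The left-hand side is invariant under the negative Borel subgroup of $K$, whose unipotent radical fixes $Y$ pointwise. Thus if $u$ has weight $\omega$ and $F_u\neq0$, then $F_u$ is a lowest weight vector of weight $-\omega$, so that $\omega$ is a highest weight of $S(\fn)$. This is excluded by Lemma~\ref{lem:negative}(2). Hence $f$ vanishes on $N\cdot Y$, and therefore on $KN\cdot Y$.

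The proof of Lemma~\ref{lem:quadrics} now applies to $J$. Finally, since $J$ is prime and $J\cap\fg=\fl$, it contains no product of elements of $\fg\setminus\fl$.
\end{proof}

\section{The cubic obstruction}

\begin{lem}\label{lem:bracket}
There are quadrics $Q_1$, $Q_2$ of $\fl$ such that $\{Q_1,Q_2\}$ is a nonzero multiple of $e_{\alpha_1}e_{\alpha_2}e_{\alpha_3}$.
\end{lem}
\begin{proof}
Since $\Psi_s$ spans $\ker\pi$, the nonempty sets $\Delta_\chi$ are the fibres of $\pi|_\Delta$ other than $\Psi_s$. Set
$$Q_1:=Q(\alpha_3|_{\fz};\beta_1)\qquad\text{and}\qquad Q_2:=Q(\alpha_1|_{\fz};\beta_2,\beta_3).$$
The fibre of $\alpha_3$ consists of the roots $\eps_5-\eps_j$ with $6\leq j\leq 8$, each of which has scalar product $1$ with $\beta_1$. Hence there are nonzero scalars $a_j$ such that
$$Q_1=\sum_{j=6}^8a_j\,e_{\eps_5-\eps_j}\,e_{\eps_1+\eps_j}.$$

The fibre of $\alpha_1$ consists of the four roots $\gamma=\frac12(s_1,s_2,s_3,1,1,1,1,1)$ with $s_1s_2s_3=1$. For such a root, $(\beta_3,-\gamma)=-1$ and $(\beta_2,\beta_3-\gamma)=-\frac12(1+s_2)$. Thus only the two roots with $s_2=1$ contribute to $Q_2$, and there are nonzero scalars $b$, $b'$ such that
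$$Q_2=b\,e_{\alpha_1}e_{\gamma_1}+b'e_{\gamma_2}e_{\gamma_3},$$
where
\begin{align*}
\gamma_1&:=(-,+,-,-,+,+,+,-)=\beta_2+\beta_3-\alpha_1,\\
\gamma_2&:=(-,+,-,+,+,+,+,+),\\
\gamma_3&:=(+,+,+,-,+,+,+,-)=\beta_2+\beta_3-\gamma_2.
\end{align*}

By the Leibniz rule, $\{Q_1,Q_2\}$ has one term for each pair of roots with negative scalar product, the first occurring in $Q_1$ and the second in $Q_2$. The four roots $\alpha_1,\gamma_1,\gamma_2,\gamma_3$ have fifth coordinate $\frac12$, so their scalar products with $\eps_5-\eps_j$ are nonnegative. One of them has negative scalar product with $\eps_1+\eps_j$ precisely when its first and $j$-th coordinates are both negative. For $6\leq j\leq 8$, this happens only for $\gamma_1$ and $j=8$. Since $\gamma_1+\eps_1+\eps_8=\alpha_2$, we conclude that
$$\{Q_1,Q_2\}=a_8\,b\;e_{\alpha_3}\,e_{\alpha_1}\,[e_{\eps_1+\eps_8},e_{\gamma_1}]$$
is a nonzero multiple of $e_{\alpha_1}e_{\alpha_2}e_{\alpha_3}$.
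\end{proof}

\begin{lem}\label{lem:face}
The monomial $e_{\alpha_1}e_{\alpha_2}e_{\alpha_3}$ is extremal.
\end{lem}
\begin{proof}
Set $\lambda(x):=(x,\beta_1+\beta_2)=x_1+x_2+2x_5$. Then $\lambda(\alpha_i)=2$ for $i=1,2,3$. The only roots on which $\lambda>2$ are $\beta_1$ and $\beta_2$, and both lie in $\Psi$.
\end{proof}

\begin{thm}
Let $\fg$ be of type $E_8$, and let $\fl$ be the root subalgebra with set of roots $\Psi_s\cup\Psi_n$. Then
\begin{enumerate}
\item $\fl$ satisfies the centraliser condition, but not the cone condition.
\item There is no $\fl$-infinite weight.
\item $\fl$ is not a Fernando--Kac subalgebra of finite type.
\end{enumerate}
\end{thm}
\begin{proof}
Assertion (1) is Lemma~\ref{lem:conditions}. An $\fl$-infinite weight would be a nonempty sum of singular roots, and also a sum of roots of $\fn$, any two of which are equal or strongly orthogonal. No two of the latter differ by a root of $\fk$, so (2) follows from Lemma~\ref{lem:negative}(1). Finally, Lemmas~\ref{lem:bracket} and~\ref{lem:face} show that Proposition~\ref{prop:criterion} applies to $\fl$, which gives (3).
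\end{proof}

\end{document}
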